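\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\en}{\mathfrak{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Scaling Laws and the Regularity of Convex Integration Solutions]{Scaling Laws and the Regularity of Convex Integration Solutions: The Endpoint, Optimality and the Failure of the Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"uland, Taylor and Zillinger showed that a lower bound $\epsilon^{2\mu}$ for a singularly perturbed multi-well energy restricts stress-free deformations to the spaces $H^{1+s}$ with $s\leq\mu$. We improve this to $s<\mu$ and show that, for general wells, there is no further relation between the two exponents. For every pair $0<s_*\leq\mu<\frac12$ we construct finitely many wells for which the energy scales exactly like $\epsilon^{2\mu}$, while stress-free deformations exist in $H^{1+s}$ if and only if $s<s_*$. In a fixed high dimension, the bound $s<\mu$ is also optimal for frame-indifferent wells, and its converse fails there as well.
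\end{abstract}

\maketitle

\section{Introduction}

The low temperature phase of a shape-memory alloy occurs in several variants, which can be mixed in order to accommodate boundary conditions. In the variational theory of Ball and James \cite{BJ} these variants are the wells of a stored energy function. This article concerns the relation between two measures for the complexity of such mixtures: the best regularity of a stress-free deformation, and the decay of the minimal energy as interfaces become cheap.

\subsection{The multi-well problem}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, let $K\subset\R^{m\times n}$ be closed and let $M\in\R^{m\times n}$. By a \emph{solution} we mean a map $u\in H^1_{loc}(\R^n;\R^m)$ with
\begin{equation}\label{eq:incl}
\nabla u\in K\text{ a.e. in }\Omega,\qquad u(x)=Mx\text{ in }\R^n\setminus\overline\Omega.
\end{equation}
The main examples are \emph{frame-indifferent wells} $K=\bigcup_jSO(n)U_j$, with finitely many symmetric positive definite matrices $U_j$, and finite sets $K$. Convex integration produces solutions in many cases \cite{MS,DaM}, and in several models these can be given some fractional Sobolev regularity \cite{RZZ16,RZZ17,DPR}. We measure regularity by
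\[
\omega_u(t):=\sup_{|h|\leq t}\|\nabla u(\cdot+h)-\nabla u\|_{L^2(\R^n)}.
\]
For $s\in(0,1)$ we have $u-Mx\in H^{1+s}(\R^n)$ if and only if $\int_0^1t^{-1-2s}\omega_u(t)^2dt<\infty$.

\subsection{Surface energies and scaling laws}
Penalising interfaces leads to
\[
E_\epsilon=E_\epsilon(K):=\inf_{\nabla u=M\text{ a.e. in }\R^n\setminus\overline\Omega}\ \int_\Omega\dist^2(\nabla u,K)+\epsilon^2|\nabla^2u|^2\,dx,
\]
where $u\in H^1_{loc}(\R^n)\cap H^2(\Omega)$. R\"uland, Taylor and Zillinger \cite[Theorem 1]{RTZ} proved the following for frame-indifferent wells and $C^{1,1}$ domains. If $E_\epsilon\geq c\epsilon^{2\mu}$ with $\mu\in(0,\frac12)$, and if a Lipschitz solution satisfies $u-Mx\in H^{1+s}(\R^n)$, then $s\leq\mu$. They also observed that the origami maps of Dacorogna, Marcellini and Paolini saturate the bound in the limiting case $\mu=\frac12$.

Starting with \cite{KM}, many scaling laws have been found for this energy and its variants. They cover two-well problems \cite{CC,CM}, laminates of higher order \cite{RT23,HMR} and the Tartar square \cite{RT22,Ma}. In a related direction, Simon \cite{Si} deduced Besov regularity of limiting microstructures from energy bounds. These works, however, do not provide an example in which a law $\epsilon^{2\mu}$ with $\mu<\frac12$ is matched by the regularity of a solution. They thus do not decide whether the theorem of \cite{RTZ} is optimal, or whether it has a converse.

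\subsection{The main results}
We first exclude the endpoint. This requires only a refinement of the regularisation argument in \cite{RTZ}.

\begin{thm}\label{thm:end}
Let $\Omega$ be a bounded Lipschitz domain and let $K$ be closed. Every solution of \eqref{eq:incl} satisfies $E_\epsilon\leq C(\Omega)\,\omega_u(\epsilon)^2$ for all $\epsilon>0$. In particular, if $E_\epsilon\geq c\epsilon^{2\mu}$ for some $\mu\in(0,\frac12]$ and all small $\epsilon$, and if $u-Mx\in H^{1+s}(\R^n)$, then $s<\mu$.
\end{thm}

One might hope that $\mu$ is the exact regularity threshold whenever solutions exist. Our principal result shows that this happens for suitable wells at every $\mu$, but that every smaller positive threshold occurs as well.

\begin{thm}\label{thm:pairs}
Let $0<s_*\leq\mu<\frac12$. There is a finite set $K\subset\R^{125\times2}$ such that, for $M=0$ and every bounded Lipschitz domain $\Omega\subset\R^2$, the following hold with positive constants $c,C$.
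\begin{itemize}
\item[(i)] $c\epsilon^{2\mu}\leq E_\epsilon\leq C\epsilon^{2\mu}$ for all $\epsilon\in(0,1)$.
\item[(ii)] Every solution satisfies $\omega_u(t)\geq ct^{s_*}$ for all $t\in(0,1)$, and some solution satisfies $\omega_u(t)\leq Ct^{s_*}$. Hence solutions in $H^{1+s}$ exist if and only if $s<s_*$.
\end{itemize}
There is also a finite set which satisfies (i) and admits no solution.
\end{thm}

The optimality of the bound and the failure of the converse persist under frame indifference.

\begin{thm}\label{thm:frame}
Let $n=57$, let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and let $M=I$ and $0<s<\mu<\frac12$.
\begin{itemize}
\item[(i)] There are frame-indifferent wells $K$ for which $E_\epsilon\geq c\epsilon^{2\mu}$ for all $\epsilon\in(0,1)$, and for which some solution satisfies $u-x\in H^{1+s}(\R^n)$.
\item[(ii)] Two further wells can be added to $K$ so that the set of solutions is unchanged, while the new energy is at most $C\epsilon^{1/2}$.
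\end{itemize}
\end{thm}

Our wells are the gradients of an explicit self-similar map. Auxiliary components of this map force every competitor of low energy to contain many small pyramids, and force each pyramid to produce two smaller ones at a prescribed ratio. Enforcing a hierarchy by local rules is an idea from the theory of tilings \cite{Ro}. Nonlinear relations between functions of one variable, which provide our local rules, are familiar from \cite{Sv,DM,CO}.

\subsection{Outline of the article}
Section \ref{sec:rig} contains the proof of Theorem \ref{thm:end}. The self-similar map is constructed in Section \ref{sec:flex}, and the matching lower bound is proved in Section \ref{sec:lower}. Theorems \ref{thm:pairs} and \ref{thm:frame} follow in Sections \ref{sec:conv} and \ref{sec:frame}. Section \ref{sec:disc} describes what remains open, and the Appendix contains two elementary lemmas.

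\section{Rigidity and Scaling Laws}\label{sec:rig}

We use two properties of bounded Lipschitz domains. Their Whitney decompositions contain at most $C2^{j(n-1)}$ cells of size $2^{-j}$, and
\begin{equation}\label{eq:dens}
|B_t(x)\setminus\Omega|\geq ct^n\quad\text{for all }x\notin\Omega,\ t>0.
\end{equation}
Theorem \ref{thm:end} is an immediate consequence of the following estimate and of the characterisation of $H^{1+s}$ by $\omega_u$.

\begin{lem}\label{lem:moll}
If $v\in H^1(\R^n;\R^m)$ vanishes outside $\Omega$, then
\[
E_\epsilon\leq2\int_\Omega\dist^2(M+\nabla v,K)\,dx+C\omega_v(\epsilon)^2.
\]
\end{lem}

\begin{proof}
Cover $T=\{\dist(\cdot,\p\Omega)<3\epsilon\}$, with bounded overlap, by balls $B$ of radius $4\epsilon$ centred on $\p\Omega$. By \eqref{eq:dens}, both $v$ and $\nabla v$ vanish on a fixed fraction of each ball. Hence
\[
\epsilon^{-2}\int_B|v|^2\leq C\int_B|\nabla v|^2\leq C\epsilon^{-n}\int_B\int_B|\nabla v(x)-\nabla v(x')|^2\,dx\,dx'.
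\]
Since $\omega_v(8\epsilon)\leq8\omega_v(\epsilon)$, summation gives $\epsilon^{-1}\|v\|_{L^2(T)}+\|\nabla v\|_{L^2(T)}\leq C\omega_v(\epsilon)$. The mollification $v_\epsilon$ at scale $\epsilon$ satisfies
\[
\|\nabla v_\epsilon-\nabla v\|_{L^2}+\epsilon\|\nabla^2v_\epsilon\|_{L^2}\leq C\omega_v(\epsilon).
\]
Let $\zeta\in C_c^\infty(\Omega)$ equal one at the points of $\Omega$ with distance more than $2\epsilon$ from $\p\Omega$, with $|\nabla^j\zeta|\leq C\epsilon^{-j}$ for $j\leq2$. By the product rule and the bound on $T$, the last estimate also holds for $\zeta v_\epsilon$. We use $Mx+\zeta v_\epsilon$ as a competitor.
\end{proof}

\section{Flexibility: A Self-Similar Solution}\label{sec:flex}

\subsection{The geometry}
Fix $\gamma\in(0,1)$. Set $d=2-\gamma$ and $\rho=2^{-1/d}\in(\frac12,\frac1{\sqrt2})$, and choose $\beta\in(2\rho^2,1)$. For a large number $L=L(\gamma)$ let
\begin{gather*}
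J(x_1,x_2)=(10x_2,x_1/10),\qquad f_\pm(x)=\pm Le_1+\rho Jx,\\
Q=(-2L,2L)\times\big(-\tfrac{\beta L}{10\rho},\tfrac{\beta L}{10\rho}\big),\qquad S=\big[-\tfrac{7L}4,\tfrac{7L}4\big]\times[-3,3].
\end{gather*}
With $\lambda=3L/2$, $|x|_1=|x_1|+|x_2|$ and $|x|_\Lambda=|x_1|/\lambda+|x_2|$, we define a diamond and a long lens by
\[
D=\{|x|_1<1\}\subset\Lambda=\{|x|_\Lambda<1\}.
\]
Note that $J^2=I$, and that the closures of
\[
f_\pm(Q)=(\pm L-\beta L,\pm L+\beta L)\times(-\rho L/5,\rho L/5)
\]
lie in $Q$, at distance $(1-\beta)L$ from the $x_2$-axis. The four rectangles $f_\pm f_\pm(Q)$ therefore have distance $\rho(1-\beta)L/10$ from the $x_1$-axis. For large $L$, we have $S\subset Q$, the set $S$ misses the closures of these four rectangles, and $\overline D$ misses $f_\pm(\overline Q)$.

For a word $\alpha\in\{+,-\}^j$ write $|\alpha|=j$ and $f_\alpha=f_{\alpha_1}\circ\dots\circ f_{\alpha_j}$. The preceding observations give:
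\begin{itemize}
\item[(G1)] The sets $f_\alpha(S)$ with $|\alpha|$ of a given parity are pairwise disjoint.
\item[(G2)] Among the diamonds $f_{\alpha'}(D)$ with $|\alpha'|-|\alpha|$ odd, only the two \emph{children} $f_\alpha f_\pm(D)$ meet $f_\alpha(\Lambda)$.
\end{itemize}

\subsection{The wells}
Consider the pyramid $\Phi=(1-|x|_1)_+$, the sum $\Phi_*=\sum_\pm\rho\,\Phi\circ f_\pm^{-1}$ of its children, and the monotone functions
\[
\Gamma_1=\sgn(x_1)\min\{|x_1|,2(|x|_1-1)_+\},\qquad\Gamma_2=\sgn(x_2)\min\{|x_2|,2(|x|_\Lambda-1)_+\}.
\]
Then $\Gamma_j=x_j$ outside $S$, and almost everywhere
\begin{equation}\label{eq:cones}
\begin{aligned}
|\p_2\Gamma_1|&\leq\p_1\Gamma_1,&\nabla\Gamma_1&=0\text{ in }D,&\p_1\Gamma_1&\geq1\text{ outside }D,\\
\lambda|\p_1\Gamma_2|&\leq\p_2\Gamma_2,&\nabla\Gamma_2&=0\text{ in }\Lambda,&\p_2\Gamma_2&\geq1\text{ outside }\Lambda.
\end{aligned}
\end{equation}
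The four points $(\pm L,\pm\rho/10)$ are the upper and lower \emph{tips} of $f_\pm(D)$. Let $\mathcal L$ consist of the following $23$ affine functions, which we also think of as lines.
\begin{itemize}
\item[(L1)] The functions $x_1$, $x_2$, $x_1+x_2$ and $x_1\pm x_2-1$.
\item[(L2)] For each tip $z$, the functions $x_2-z_2x_1/z_1$ and $x_2-z_2(x_1-1)/(z_1-1)$. These lines join $z$ to $0$ and to $e_1$.
\item[(L3)] For each tip $z$, the functions $x_1-z_1+b(x_2-z_2)$ with $b\in\{0,\pm100\}$. These ten lines carry the sides and the vertical diagonals of $f_\pm(D)$.
\end{itemize}
For $\ell\in\mathcal L$ choose a continuous, finitely piecewise affine function $\Psi_\ell$ which is supported in $S$ and equals $|\ell|$ on $\Lambda$. Put
\[
V=(\Phi,\Gamma_1-x_1,\Gamma_2-x_2,(\Psi_\ell)_{\ell\in\mathcal L}),\qquad v^i=\sum_{|\alpha|\equiv i\bmod2}\rho^{|\alpha|}\,V\circ f_\alpha^{-1}\quad(i=0,1).
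\]
By (G1), the maps $v^i:\R^2\to\R^{26}$ are Lipschitz.

Two more components will force the diamond to be used. Fix $t_0>0$ with $t_0Q\subset D$. Let $\Theta(x)=x/t_0$ on $t_0Q$ and $\Theta(x)=x$ outside $Q$. Cut each of the four remaining trapezoids along a diagonal and interpolate affinely. Each trapezoid is then mapped into a side of $Q$, so that
\begin{equation}\label{eq:Theta}
\det\nabla\Theta=t_0^{-2}\mathbf 1_{t_0Q}\quad\text{in }Q.
\end{equation}
Finally, let $v_\gamma=(v^0,v^1,\Theta-x)$, and let $K_\gamma\subset\R^{54\times2}$ be the set of values which $\nabla v_\gamma$ takes on subsets of $Q$ of positive measure. This set is finite, because $J^2=I$. By \eqref{eq:Theta} it does not contain $0$. Until Section \ref{sec:frame} we take $M=0$.

\begin{lem}\label{lem:upper}
The map $v_\gamma$ is locally affine outside a closed set $\Sigma$ with $|\Sigma+B_t|\leq Ct^\gamma$ for $t\leq1$. On each bounded Lipschitz domain there is a solution for $K_\gamma$ with $\omega_u(t)^2\leq Ct^\gamma$.
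\end{lem}

\begin{proof}
A generation $j$ with $\rho^j\geq t$ contributes at most $C(2\rho)^jt$ to $|\Sigma+B_t|$. All later generations lie in $Ct^{-d}$ rectangles of diameter at most $Ct$. Since $2\rho>1$, the total is at most $Ct^{2-d}$.

Now take a Whitney decomposition of $\Omega$ into dyadic copies of $Q$, with ratios $r_i$, and place a rescaled copy of $v_\gamma$ in each. The cells with $r_i<t$ lie within distance $Ct$ of $\p\Omega$. Hence $\omega_u(t)^2\leq Ct^\gamma\sum r_i^d+Ct$, and the sum converges as $d>1$.
\end{proof}

The lower bound uses only the following feature of the first $52$ rows. Call $\xi\in\R^2$ \emph{generic} if it lies on no line of $\mathcal L$ and on no edge of $V$ or $\Phi_*$. For $A=(A^0,A^1)\in(\R^{26\times2})^2$ consider the property:
\begin{itemize}
\item[(P)] There is a generic $\xi$ such that $A^0=\nabla V(\xi)$ and, if $\xi\in\Lambda$, the first row of $A^1$ is $\nabla\Phi_*(\xi)$.
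\end{itemize}
Let $\iota A=(A^1J,A^0J)$, and let $Z$ be the finite set of those $A$ for which both $A$ and $\iota A$ satisfy (P). Then $0\in Z$ and $\iota Z=Z$. By (G1) and (G2), $(\nabla v^0,\nabla v^1)\in Z$ almost everywhere. Indeed, for each parity one takes $\xi=f_\alpha^{-1}(x)$ if $x\in f_\alpha(S)$, and $\xi\notin S$ if there is no such $\alpha$. When convenient, we regard the elements of $K_\gamma$ as elements of $Z$ by dropping their last two rows.

\section{The Matching Lower Bound}\label{sec:lower}

\subsection{States, frames and seeds}
We treat competitors and their weak limits simultaneously. A probability measure on $Z$ is \emph{admissible} if the mean of every $2\times2$ minor is the corresponding minor of the mean. A \emph{state} consists of a Lipschitz map $w=(w^0,w^1):\R^2\to\R^{52}$ and a measurable family $(\theta_x)_{x\in\R^2}$ of admissible measures. Its \emph{defect} is $\Delta(x)=|\nabla w(x)-\int A\,d\theta_x|$. The state is \emph{exact} if $\Delta=0$. Constants may depend on $\gamma$ and on the Lipschitz constant of $w$.

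For each $A\in Z$ we fix a point $\xi(A)$ as in (P). Under $\theta_x$ this is a random point $\xi$, and we write $\PP_x$ for the corresponding probabilities. We denote the components of $w^0$ by $(\phi,g_1-x_1,g_2-x_2,(\psi_\ell))$, and the mean of $\sgn\ell(\xi)$ by $\sigma_\ell(x)$. With $a\wedge b=a_1b_2-a_2b_1$, admissibility and \eqref{eq:cones} give
\begin{gather}
\lambda|\p_1g_2|\leq\p_2g_2+C\Delta,\qquad\PP_x(\xi\notin\Lambda)\leq\p_2g_2+\Delta,\qquad|\nabla\phi\wedge\nabla g_j|\leq C\Delta,\label{eq:g}\\
|\nabla\psi_\ell-\sigma_\ell\nabla\ell|\leq C(\Delta+\PP_x(\xi\notin\Lambda)).\label{eq:psi}
\end{gather}
There are two triples of concurrent lines, meeting at $0$ and at $e_1$:
\begin{equation}\label{eq:triples}
(t_1,t_2,t_3)=(x_1,x_2,-x_1-x_2)\quad\text{and}\quad(x_1+x_2-1,\,1-x_1+x_2,\,-2x_2).
\end{equation}
If $t_i=c\ell$ with $\ell\in\mathcal L$, set $\psi_i=|c|\psi_\ell$ and $\sigma_i=\sgn(c)\sigma_\ell$. Since $t_1+t_2+t_3=0$, the three signs never agree. In other words, $1+\sum_i\sgn t_i\sgn t_{i+1}=0$, with indices modulo three. Admissibility therefore yields
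\begin{equation}\label{eq:triple}
\Big|\nabla t_1\wedge\nabla t_2+\sum_i\nabla\psi_i\wedge\nabla\psi_{i+1}\Big|\leq C(\Delta+\PP_x(\xi\notin\Lambda)).
\end{equation}
We also need an identity for Lipschitz functions $\varphi,g$, with $\varphi$ compactly supported. For $\nu\in\R^2$, the integral of $\nabla((\nu\cdot x)\varphi)\wedge\nabla g$ vanishes, so
\begin{equation}\label{eq:parts}
\int\varphi\;\nu\wedge\nabla g\,dx=-\int(\nu\cdot x)\,\nabla\varphi\wedge\nabla g\,dx.
\end{equation}

A \emph{frame} of size $|r|$ is a map $F(x)=c+rJ^ix$ with $r\neq0$ and $i\in\{0,1\}$. Frames form a group which contains $f_\pm$. They act on states by
\[
F^*w=r^{-1}(w^i,w^{1-i})\circ F,\qquad(F^*\theta)_x=(\iota^i)_\#\theta_{F(x)}.
\]
Let $U=2D\cap\Lambda$. We call $F$ a \emph{$\tau$-seed} if
\begin{equation}\label{eq:seed}
\int_U(F^*\theta)_x\{\nabla\Phi(\xi)\neq\nabla\Phi(x)\}\,dx\leq\tau.
\end{equation}
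A seed thus marks an approximate copy of the pyramid.

\subsection{The propagation of seeds}
Every seed produces two smaller seeds. It is essential that their accuracy depends only on the defect, and not on the accuracy of the parent.

\begin{prop}\label{prop:prop}
There are $\tau_0,C>0$ and $\kappa\in(0,1)$ with the following property. Suppose that the identity is a $\tau$-seed, let $\eta=\int_Q\Delta$, and assume that $\tau+\eta\leq\tau_0$. Then there is a frame $F(x)=c+rx$ with
\[
|c|+|r-1|\leq C(\tau+\eta)^\kappa
\]
such that $Ff_+$ and $Ff_-$ are $C\eta^\kappa$-seeds. The rectangles $Ff_\pm(Q)$ are disjoint subsets of $Q$.
\end{prop}

\begin{proof}
The last assertion holds for all $F$ near the identity. In the proof, $\kappa$ may decrease from line to line. We say that $\ell$ is \emph{correct on $Y$ up to $\delta$} if
\[
\int_Y|\sigma_\ell-\sgn\ell|\,dx=2\int_Y\PP_x(\sgn\ell(\xi)\neq\sgn\ell(x))\,dx\leq C\delta.
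\]

\emph{Step 1: Inside the lens, $\xi$ lies in the lens.}
We have $\|\nabla\phi-\nabla\Phi\|_{L^1(D)}\leq C(\tau+\eta)$. By the Lipschitz bound we may assume, after adding a constant, that $|\phi-\Phi|<0.01$ on $\overline D$. Apply \eqref{eq:parts} to $\varphi=(\phi-0.01)_+\mathbf 1_D$, $g=g_2$ and $\nu=e_1$. In view of \eqref{eq:g}, this gives $\int_{0.96D}|\p_2g_2|\leq C\eta$.

Let $\chi$ be smooth and non-increasing, equal to one on $[0,0.93]$ and to zero on $[0.95,\infty)$. Set $k(x_1)=\int\chi(|x|_\Lambda)\p_2g_2\,dx_2$. Integrating by parts in $x_2$ and then differentiating, we find
\[
k'(x_1)=\int\chi'(|x|_\Lambda)\big(\sgn(x_1)\lambda^{-1}\p_2g_2-\sgn(x_2)\p_1g_2\big)dx_2.
\]
By \eqref{eq:g}, $\sgn(x_1)k'(x_1)\leq C\int_{-1}^1\Delta\,dx_2$. Since $\int_{-0.01}^{0.01}|k|\leq C\eta$, we obtain $\int k\leq C\eta$, and hence
\begin{equation}\label{eq:guard}
\int_{0.93\Lambda}\PP_x(\xi\notin\Lambda)\,dx\leq C\eta.
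\end{equation}
We will use this only on $0.92\Lambda$, so that it survives a small change of frame. Put $\Lambda'=0.9\Lambda$.

\emph{Step 2: Transport along lines.}
By \eqref{eq:psi} and \eqref{eq:guard}, the derivative of $\psi_\ell$ along the level lines of $\ell$ has norm at most $C\eta$ in $L^1(0.92\Lambda)$. Any segment of such a line in $\Lambda'$ has a translate, at distance at most $\eta^{1/2}$, along which $\psi_\ell$ varies by at most $C\eta^{1/2}$. By the Lipschitz bound,
\begin{equation}\label{eq:ridge}
|\psi_\ell(x)-\psi_\ell(x')|\leq C\eta^{1/2}\quad\text{if }x,x'\in\Lambda'\text{ and }\ell(x)=\ell(x').
\end{equation}
Let $Y\subset\Lambda'$ be convex and contain a disc of fixed radius, and let $\varsigma\in\{\pm1\}$. We claim that
\begin{equation}\label{eq:slab}
\int_Y(1-\varsigma\sigma_\ell)\leq\delta\quad\Longrightarrow\quad\int_{\Lambda'\cap\ell^{-1}(\ell(Y))}(1-\varsigma\sigma_\ell)\leq C(\delta+\eta)^{1/3}.
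\end{equation}
Indeed, $\|\nabla(\psi_\ell-\varsigma\ell)\|_{L^1(Y)}\leq C(\delta+\eta)$. By Poincar\'e's inequality and the Lipschitz bound, $\psi_\ell-\varsigma\ell$ has oscillation at most $C(\delta+\eta)^{1/3}$ on $Y$. By \eqref{eq:ridge} the same is true on the convex set $\Lambda'\cap\ell^{-1}(\ell(Y))$. The divergence theorem on this set and \eqref{eq:psi} prove the claim.

\emph{Step 3: The approximate position of the lines (L1).}
In this step all errors are at most $C(\tau+\eta)^\kappa$. By \eqref{eq:seed}, for $x\in D$ the point $\xi$ lies in $D$ and in the same quadrant as $x$, up to this error. So $x_1$, $x_2$ and $x_1\pm x_2-1$ are correct on $D$, and $x_1+x_2$ is correct on $D\cap\{x_1x_2>0\}$. By \eqref{eq:slab}, $x_1$ and $x_2$ are also correct on the triangles
\[
\{x_1<1,\ \pm x_2<\tfrac12,\ x_1\pm x_2>1\}\subset U\setminus D.
\]
There \eqref{eq:seed} gives $\xi\notin D$, and thus $\xi_1\pm\xi_2>1$. Another application of \eqref{eq:slab} shows that each $\ell$ in (L1) is correct on $\Lambda'\cap\{|\ell|<\frac15\}$.

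\emph{Step 4: The improvement of the accuracy.}
Fix one of the triples \eqref{eq:triples} and let $X=\{\max_i|t_i|<\frac15\}$. Let $Y_i\subset\Lambda'$ be the rectangle of length $\frac35$ cut from the strip $\{|t_i|<\frac15\}$, with the same centre as $X$. It contains $X$. Let $s_i(t)$ be the mean of $\sigma_i$ on $Y_i\cap\{t_i=t\}$, and let $k_i$ be a primitive of $s_i$. By \eqref{eq:psi} and \eqref{eq:ridge}, $\psi_i-k_i(t_i)$ has oscillation at most $C\eta^{1/2}$ on $Y_i$.

We integrate the expression in \eqref{eq:triple} over $X$. Writing the Jacobians as boundary integrals allows us to replace $\psi_i$ by $k_i(t_i)$, with the result
\[
\int_X\Big(1+\sum_is_i(t_i)s_{i+1}(t_{i+1})\Big)dx\leq C\eta^{1/2}.
\]
By Step 3 and Lemma \ref{lem:three}, there are numbers $|a_i|\leq C(\tau+\eta)^\kappa$ with
\[
|a_1+a_2+a_3|+\sum_i\int_{Y_i}|\sigma_i-\sgn(t_i-a_i)|\,dx\leq C\eta^\kappa.
\]
The line $x_2$ belongs to both triples. By \eqref{eq:slab}, the two positions found for it agree up to $C\eta^\kappa$. Hence, up to $C\eta^\kappa$, the two shifted triples are concurrent at points $c$ and $c+re_1$, where $|c|+|r-1|\leq C(\tau+\eta)^\kappa$. We pull the state back by $F(x)=c+rx$. By \eqref{eq:slab}, each $\ell$ in (L1) is now correct on $\Lambda'\cap\{|\ell|<\frac16\}$ up to $\eta^\kappa$. All further errors are at most $C\eta^\kappa$.

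\emph{Step 5: The lines (L2).}
These lines have small, non-zero slopes. If $\ell$ passes through $0$, it has opposite constant signs on two opposite quadrants. As $x_1$ and $x_2$ are correct on $\frac16D$, so is $\ell$ on the parts of $\frac16D$ in these quadrants. If $\ell$ passes through $e_1$, it has opposite constant signs on the sectors $\{\pm x_2>|x_1-1|\}$. As $x_1\pm x_2-1$ are correct on the triangles $\{|x_1-1|<|x_2|<\frac1{12}\}$, so is $\ell$. By \eqref{eq:slab}, each $\ell$ in (L2) is correct on $\Lambda'\cap\{|\ell|<\frac1{12}\}$.

\emph{Step 6: The lines (L3).}
Fix a tip $z$. The two lines (L2) through $z$ have slopes $O(1/L)$ and bound two thin opposite sectors. The parts of these sectors with $|x_1|<L+100$ are triangles $Y^\pm\subset\Lambda'$ of thickness $O(1/L)$. For large $L$, both lines are correct on $Y^\pm$ by Step 5. A line $\ell$ of (L3) through $z$ has a constant sign on each thin sector, so it is correct on $Y^\pm$ as well.

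On $\overline{Y^+\cup Y^-}$ the function $\ell+z_1$ takes all values in $(-L-80,L+80)$, whereas $|\ell+z_1|<L+40$ on $f_\pm(2D)$. Moreover, $f_\pm(2D)\subset\Lambda'\cap\{|x_2|<\frac16\}$. By \eqref{eq:slab} and Step 4, all lines (L3) and the line $x_2$ are therefore correct on both sets $f_\pm(2D)$. Their signs determine $\nabla\Phi_*$. By \eqref{eq:guard} and (P), on these sets the first row of $A^1$ equals $\nabla\Phi_*(x)$, up to an integrated probability $C\eta^\kappa$. Since $\nabla\Phi_*(f_\pm(x))J=\nabla\Phi(x)$ on $2D$, this is \eqref{eq:seed} for $f_\pm$.
\end{proof}

\subsection{The existence of seeds}
We begin with exact states.

\begin{lem}\label{lem:exact}
For an exact state the following hold.
\begin{itemize}
\item[(a)] If $\nabla\phi=\nabla\Phi$ on $U$, then the identity is a $0$-seed.
\item[(b)] If $\phi$ is not constant on $\mathcal O=\{\inf g_2<g_2<\sup g_2\}$, then there is a $0$-seed.
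\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:cones}, $g_1$ is non-decreasing in the directions $(1,\pm1)$ and $g_2$ is non-decreasing in the directions $(\pm\lambda,1)$. Also, $\nabla g_1=0$ is equivalent to $\PP_x(\xi\in D)=1$, and $\nabla g_2=0$ is equivalent to $\PP_x(\xi\in\Lambda)=1$.

\emph{Step 1: The structure at a maximum.}
Suppose that $\phi$ has a local maximum at $0$, that $\nabla g_1=0$ near $0$, and that $\nabla g_2=0$ on $Y$, where $Y=rD$ or $Y=r\Lambda$. We claim that
\begin{equation}\label{eq:radial}
\nabla\phi=-\PP_x(\xi\in D)\,\nabla|x|_1\quad\text{on }Y.
\end{equation}
For the first triple, \eqref{eq:psi} shows that $\sigma_i=s_i(t_i)$ on $Y$ with functions $s_i$ of one variable. Then \eqref{eq:triple} becomes
\begin{equation}\label{eq:prod}
\prod_i(1+\sigma_i)=\prod_i(1-\sigma_i)=0.
\end{equation}
Near $0$ we have $\nabla\phi=-(s_1(x_1),s_2(x_2))$. By maximality, there are arbitrarily small $a>0>b$ with $s_2(a)>-1$ and $s_2(b)<1$, such that \eqref{eq:prod} holds almost everywhere on the lines $x_2=a$ and $x_2=b$ in $Y$. For almost every $t$ with $s_1(t)>-1$, we deduce first that $s_3(-t-a)=-1$, and then that $s_1(t+a-b)=1$. As $a-b\to0$, this shows that $s_1$ is non-decreasing and takes only the values $\pm1$. Maximality forces $s_1=\sgn$. In the same way $s_2=\sgn$. Thus $\xi$ lies almost surely in the quadrant of $x$, which gives \eqref{eq:radial}.

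\emph{Step 2: The proof of (a).}
Assume for the moment only that $\nabla\phi=\nabla\Phi$ on $D$. These values are extreme points of $[-1,1]^2$, so $\xi\in D$ almost surely on $D$. Hence $g_2(e_2)=g_2(-e_2)$, and by monotonicity $g_2$ is constant on $\Lambda$. Therefore \eqref{eq:radial} holds on $\Lambda$. If in addition $\nabla\phi=0$ on $U\setminus D$, then $\PP_x(\xi\in D)=0$ there. This proves (a).

\emph{Step 3: Level curves.}
In (b), the function $g_2$ is not constant. It follows that $g_1$ attains neither its supremum nor its infimum. Otherwise $g_1$, and hence $g_2$, would be constant on a translate of one of the sectors $\{|x_2|<\pm x_1\}$. Since $\lambda>1$, monotonicity would then make $g_2$ constant everywhere.

By monotonicity, for all but countably many $t\in(\inf g_1,\sup g_1)$ the set $\{g_1=t\}$ is an entire $1$-Lipschitz graph over the $x_2$-axis. Likewise, the level sets of $g_2$ are $\lambda^{-1}$-Lipschitz graphs over the $x_1$-axis. Since $\nabla\phi\wedge\nabla g_j=0$, the coarea formula shows that $\phi$ is constant on almost every one of these graphs. Each graph of the first family meets each graph of the second, so the constant is always the same, say $0$. By the coarea formula again, $\nabla g_1=\nabla g_2=0$ on $\{\phi\neq0\}$.

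\emph{Step 4: The proof of (b).}
Let $O$ be a component of $\{\phi\neq0\}$ which meets $\mathcal O$. Both $g_j$ are constant on $O$, so $O$ lies between two graphs of each family and is bounded. Let $x_0$ maximise $|\phi|$ on $O$. Pulling back by $x\mapsto x_0\pm x$, we may assume that $x_0=0$ and $\phi(0)>0$. Step 1 gives $\phi=\phi(0)-|x|_1$ on the largest diamond $rD\subset O$. This diamond touches $\p O$, so $r=\phi(0)$ and $O=rD$. Thus $\phi$ is an upright or inverted pyramid on every such component.

We normalise one of them so that $\phi=\Phi$ on $D$. By Step 2, $\Lambda\subset\mathcal O$ and \eqref{eq:radial} holds on $\Lambda$. On each of the two components of $U\setminus\overline D$, the function $\phi$ is therefore a non-increasing function of $|x|_1$. If it does not vanish there, then $\phi(x)<0$ at some point $x$ of the $x_1$-axis. Near $x$, the function $\phi$ is part of an inverted pyramid, so it is convex and $\PP(\xi\in D)=1$. But \eqref{eq:radial} then gives $\phi=\text{const}-|\cdot|_1$ near $x$, which is not convex. Hence $\phi=\Phi$ on $U$, and (a) applies.
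\end{proof}

With a view to Section \ref{sec:frame}, we now allow $k\geq0$ additional variables and write $z=(x,y)\in\R^2\times\R^k=\R^n$. Given $A:\R^n\to Z$ and a frame $F$ of size $r$, we call $(F,y)$ a $\tau$-seed if the left-hand side of \eqref{eq:seed} for $\theta=\delta_{A(\cdot,y')}$ has mean at most $\tau$ over $y'\in B_r(y)$. For $k=0$ all references to $y$ are to be omitted.

\begin{prop}\label{prop:many}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and let $\tau>0$. There are $\eta_0,c,C>0$ with the following property. Let $A:\Omega\to K_\gamma$ be measurable and extended by zero. Let $W\in H^1(\R^n;\R^{54})$ satisfy $\nabla W=0$ outside $\Omega$ and $\|\nabla W-(A,0)\|_{L^2}\leq\eta_0$. Then there are frames $F_j$ of sizes $r_j\leq C$ and points $y_j$ such that:
\begin{itemize}
\item the cylinders $F_j(Q)\times B_{r_j}(y_j)$ are disjoint and $\sum_jr_j^n\geq c$;
\item $(F_j,y)$ is a $\tau$-seed for every $y\in B_{r_j}(y_j)$.
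\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: Two preliminary facts.}
Let $X=\{z:\xi(A(z))\in D\}$, and let $W'$ consist of the last two components of $W$. Since $\int_\Omega\det(I+\nabla_xW')=|\Omega|$, we infer from \eqref{eq:Theta} that $|X|\geq c_0>0$ for small $\eta_0$.

Next, write $b=\p_2\Gamma_2(\xi)\geq0$. For each $\vartheta>0$ there is $C_\vartheta$ such that every admissible measure whose first row has mean zero satisfies
\begin{equation}\label{eq:dich}
\PP(\xi\in D)\leq\vartheta/2+C_\vartheta\,\mathbb E\,b.
\end{equation}
By compactness it suffices to show that $\mathbb E\,b=0$ implies $\PP(\xi\in D)=0$. In this case $\xi\in\Lambda$ almost surely and \eqref{eq:prod} holds. So two of the $\sigma_i$ equal $\pm1$, and $\xi_1$ or $\xi_2$ has a deterministic sign. The corresponding entry of the first row has mean $\pm\PP(\xi\in D)$, which must therefore vanish.

\emph{Step 2: The choice of points and scales.}
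Let $b_r(z)$ be the mean of $\p_2\Gamma_2(\xi(A))$ over $B_r(z)$. The integrand is one outside $\Omega$, so we may fix a dyadic $R_0$ with $b_{R_0}\geq\frac12$ everywhere. We remove three sets from $X$.

First, we remove the points $z$ for which $X$ has density less than $\vartheta$ in some ball $B_r(z)$ with $r\leq R_0$. By Besicovitch's covering theorem their measure is at most $C\vartheta$. We fix $\vartheta$ so that this is at most $c_0/4$, and set $c_1=\min\{1,\vartheta/(4C_\vartheta)\}$.

Secondly, Plancherel's theorem gives $\sum_{r\in2^{\mathbb Z}}\|b_r(\cdot\pm4re_2)-b_r\|_{L^2}^2\leq C|\Omega|$. We remove the points for which $\max_\pm|b_r(z\pm4re_2)-b_r(z)|>c_1/2$ for more than $N$ dyadic $r$. For a large fixed $N$ their measure is at most $c_0/4$.

Thirdly, we remove the points at which the maximal function of $|\nabla W-(A,0)|^2$ exceeds $\eta_0$. Their measure is at most $C\eta_0\leq c_0/4$.

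Let $z=(x,y)$ be a remaining point at which $X$ has Lebesgue density one. As $b=0$ on $X$, there is a smallest dyadic $r(z)\leq R_0$ at which both numbers $b_r(z\pm4re_2)$ are at least $c_1/2$. By minimality, $b_{r'}(z)\leq c_1$ for one of the next $N+1$ smaller dyadic scales $r'$.

\emph{Step 3: Compactness.}
We claim that for large $C_1$ and small $\eta_0$, each such $z$ admits a frame $F$ of size $r\in[r(z)/C_1,C_1r(z)]$, with $|F(0)-x|\leq C_1r(z)$, such that $(F,y')$ is a $\tau$-seed for all $y'\in B_r(y)$.

If not, take counterexamples with $\eta_0\to0$ and $C_1\to\infty$, and rescale them so that $z=0$ and $r(z)=1$. Along a subsequence, $r'$ is constant, the measures $\delta_A$ converge weakly-$*$ to some $\theta$, and the maps $W$ converge weakly in $H^1_{loc}$ up to constants. By the maximal function bound, the limit does not depend on $y$, and its gradient is the mean of $\theta$. Minors are weakly continuous, so almost every slice $\theta_{(\cdot,y)}$ is an exact state, always with the same map $w$.

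The function $g_2$ is non-constant on both discs $B_1(\pm4e_2)$. By monotonicity this implies $B_1\subset\mathcal O$. If $\phi$ were constant on $B_{r'}$, averaging \eqref{eq:dich} would give $\vartheta\leq\vartheta/2+C_\vartheta c_1$, which is false. Lemma \ref{lem:exact}(b) now gives a $0$-seed in one slice. By (a), it is a $0$-seed in almost every slice. Since \eqref{eq:seed} is linear in $\theta$, this contradicts the choice of the sequence.

The cylinder belonging to $z$ lies in a ball $B_{Cr(z)}(z)$. These balls cover a set of measure at least $c_0/4$, and Vitali's covering lemma concludes the proof.
\end{proof}

\subsection{The scaling law}

\begin{prop}\label{prop:law}
On every bounded Lipschitz domain $\Omega\subset\R^2$ we have $c\epsilon^\gamma\leq E_\epsilon(K_\gamma)\leq C\epsilon^\gamma$ for $\epsilon\in(0,1)$.
\end{prop}

\begin{proof}
The upper bound follows from Lemma \ref{lem:upper} and Theorem \ref{thm:end}. For the lower bound let $u$ be a competitor, normalised to vanish near infinity. Let $A$ be a nearest point of $K_\gamma$ to $\nabla u$ in $\Omega$, and let $A=0$ outside.

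The Lipschitz truncation theorem (see \cite[Section 6.6.3]{EG} and \cite[Appendix]{FJM}) gives, for each $t>0$, a $Ct$-Lipschitz map $w$ with $\|\nabla w-\nabla u\|_{L^2}^2\leq C\int_{\{|\nabla u|>t\}}|\nabla u|^2$. We take $t=2\max_{K_\gamma}|\cdot|$. Then $(w,\delta_A)$, restricted to the first $52$ components, is a state, and the integral of
\[
\en=\Delta^2+\big(\dist^2(\nabla u,K_\gamma)+\epsilon^2|\nabla^2u|^2\big)\mathbf 1_\Omega
\]
is at most a constant times the energy of $u$. We fix a small $\tau$ and then a small $\eta_1$. A frame $F$ of size $r$ is called \emph{expensive} if
\[
\int_{F(Q)}\en\geq\eta_1\min\{r^2,\epsilon^\gamma r^d\}.
\]

\emph{Step 1: Every $\tau$-seed of size $r\leq\epsilon$ is expensive.}
Since $A=0$ outside $\Omega$, \eqref{eq:dens} and \eqref{eq:seed} imply that $F(\frac12D)\subset\Omega$ for small $\tau$. On this set $A$ takes two different values on fixed fractions of the area. Poincar\'e's inequality gives
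\[
cr^2\leq\int_{F(\frac12D)}|\nabla u-A|^2+r^2|\nabla^2u|^2\leq\int_{F(Q)}\en.
\]

\emph{Step 2: The descendants of a seed.}
Start with a $\tau$-seed of size $r_0$. If a $\tau$-seed $F$ of size $r$ is not expensive, then $r>\epsilon$, and the state pulled back by $F$ has
\[
\eta\leq C\eta_1^{1/2}(\epsilon/r)^{\gamma/2}.
\]
Proposition \ref{prop:prop} replaces $F$ by two $C\eta^\kappa$-seeds with disjoint rectangles inside $F(Q)$. For small $\tau$ and $\eta_1$, these are again $\tau$-seeds, and their size lies in $[r/4,3r/4]$. We iterate until all seeds are expensive. By Step 1 the resulting binary tree is finite.

At every vertex other than the root, the size of the children is at least $\rho r(1-C(\epsilon/r)^{\gamma\kappa^2/2})$. Along a branch the sizes decrease geometrically and exceed $\epsilon$, so the sum of these errors is uniformly bounded. A leaf of depth $j$ hence has size at least $c\rho^jr_0$. Since $\rho^d=\frac12$, and since the numbers $2^{-j}$ sum to one over the leaves,
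\[
\sum_{\text{leaves}}r^d\geq cr_0^d.
\]
Unless the root is itself expensive, all leaves have $r\geq\epsilon/4$. In either case, the integral of $\en$ over the rectangle of the root is at least $c\min\{r_0^2,\epsilon^\gamma r_0^d\}$.

\emph{Step 3: Conclusion.}
We may assume that the energy is at most $\eta_0^2$. Apply Step 2 to the seeds given by Proposition \ref{prop:many} with $W=u$. As $r_j\leq C$, we obtain $\int\en\geq c\epsilon^\gamma\sum r_j^2\geq c\epsilon^\gamma$.
\end{proof}

\section{The Failure of the Converse}\label{sec:conv}

In order to separate the two exponents, we need wells which lower the energy but cannot be used by any solution. The construction is a chain of $N$ congruent cells. It carries a quantity which is non-zero at the start, is halved in each cell, and is required to vanish at the end. This is impossible, but the violation is exponentially small.

\begin{prop}\label{prop:decoy}
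There is a finite set $K^\flat\subset\R^{17\times2}\setminus\{0\}$ such that:
\begin{itemize}
\item[(i)] $E_\epsilon(K^\flat)\leq C\epsilon\log^2(2/\epsilon)$ for $\epsilon\in(0,1)$, on every bounded Lipschitz domain;
\item[(ii)] every compactly supported Lipschitz map with gradient in $K^\flat\cup\{0\}$ is zero.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: The chain.}
All functions in Steps 1 and 2 are continuous and finitely piecewise affine. Let $T$ be an open triangle of a fine regular triangular lattice, with $0\in T$. Let $t_1,t_2,t_3$ be its barycentric coordinates, and let $\chi_1,\chi_2,\chi_3$ be the hat functions of its vertices, supported in $[-\frac14,\frac14]^2$. Then $\chi_i=t_i$ on $T$ and $\chi_i=0$ on $\{t_i<0\}$. The sum $\chi=\sum\chi_i$ lies in $[0,1]$ and equals one on $T$.

Fix $a>0$ with $[-2a,2a]^2\subset T$, and set $P_j=je_1+aD$ and $C_j=\{|x_1-j|<2a\}$. Choose $\Pi\geq0$, supported in $[-\frac14,\frac54]\times[-\frac14,\frac14]$, such that
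\[
\Pi\geq1\text{ on }\conv(P_0\cup P_1),\qquad\Pi=\chi\text{ and }\Pi(\cdot+e_1)=2\chi\text{ on }C_0.
\]
For even $N\geq4$ and $0\leq j<N$ define
\[
p_j=\min\{2^{-j},\Pi(\cdot-je_1)\},\qquad q_j(x)=\int_{-\infty}^{x_1}(\mathbf 1_{P_j}-\mathbf 1_{P_{j+1}})(t,x_2)\,dt.
\]
Let $p^i$ and $q^i$ be the sums over $j\equiv i\bmod2$. As $p_j$ is constant on the support of $q_j$, we have $\nabla p^i\wedge\nabla q^i=0$. Moreover, $p_0=\chi$ on $C_0$, and $p_{j-1}=2p_j$ on $C_j$ for $0<j<N$. The exceptional set $B_N=\{\nabla p_{N-1}\neq0\}$ has measure at most $C2^{-N}$.

\emph{Step 2: Barriers.}
To each of the following seven functions $\varphi$ we attach a \emph{protected set}:
\[
\begin{array}{ll}
\chi_i\quad(i=1,2,3)&\{t_i<0\},\\
p^0-\chi&P_0,\\
p^{1-i}-2p^i\quad(i=0,1)\qquad&\bigcup\{P_j:0<j<N,\ j\equiv i\bmod2\},\\
p^1&P_N.
\end{array}
\]
We construct a function $h_\varphi$ and a unit vector $\nu$ such that $h_\varphi=\nu\cdot x$ outside $R_N=(-1,N+1)\times(-1,1)$, and
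\begin{equation}\label{eq:barrier}
\p_\nu h_\varphi\geq0,\qquad\p_\nu h_\varphi\geq1\text{ on the protected set},\qquad\nabla\varphi\wedge\nabla h_\varphi=0\text{ outside }B_N.
\end{equation}
For the last four functions let $\nu=e_1$. Outside $B_N$, the gradient $\nabla\varphi$ is supported in rectangles $R=I\times[-\frac14,\frac14]$ whose strips $I\times\R$ avoid the protected set. The intervals $I$ can be taken at mutual distance at least $a$, with lengths from a finite list independent of $N$. If $c$ is the midpoint of $I$, consider
\[
c+\sgn(x_1-c)\min\{|x_1-c|,C\dist_{\ell^1}(x,R)\}.
\]
This function is constant on $R$, has $\p_1\geq0$ everywhere, and has $\p_1\geq1$ where $x_1\notin I$. For a large fixed $C$ it equals $x_1$ outside the $\frac a3$-neighbourhood of $R$. Making this modification of $x_1$ near each $R$ defines $h_\varphi$. For $\chi_i$ we do the same with $\nu$ parallel to $\nabla t_i$ and a single rectangle in $\{t_i\geq0\}$.

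Let $\Theta'$ be constructed like $\Theta$, for the square $(-1,1)^2$ and a concentric square inside $P_0$. Let $\zeta=\dist(\cdot,\R^2\setminus R_N)$, and put
\[
v_N=\big((\chi_i),p^0,p^1,q^0,q^1,(h_\varphi-\nu\cdot x)_\varphi,\Theta'-x,\zeta\big).
\]
Define $K^\flat$ as the set of values taken by some $\nabla v_N$ on a subset of $R_N\setminus B_N$ of positive measure. This set is finite. It does not contain $0$, because $\nabla\zeta\neq0$ in $R_N$.

\emph{Step 3: The proof of (i).}
The total variation of $\nabla v_N$ is at most $CN$. A square of side $r$ is tiled by $(N+2)/2$ copies of $R_N$. Filling these with rescalings of $v_N$ gives total variation at most $CNr$, and the gradient lies in $K^\flat$ outside a set of measure $C2^{-N}r^2$. We do this in all Whitney squares of $\Omega$ of side at least $\epsilon$, and extend by zero. For the resulting map $v$,
\[
\int_\Omega\dist^2(\nabla v,K^\flat)\leq C(2^{-N}+\epsilon),\qquad\omega_v(\epsilon)^2\leq C\epsilon N\log(2/\epsilon).
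\]
Lemma \ref{lem:moll} with $2^{-N}\sim\epsilon$ proves (i).

\emph{Step 4: The proof of (ii).}
Let $\hat v$ be such a map. We mark its components by hats, adding back the linear parts. For each matrix in $K^\flat$ fix $N$ and a point $\xi\in R_N\setminus B_N$, on none of the edges above, at which $\nabla v_N$ takes this value. For the zero matrix fix such a point outside $R_N$. In this way $N$ and $\xi$ become measurable functions of $x$, and all pointwise relations between gradients pass to $\hat v$.

Suppose that $\varphi$ is compactly supported and $\nabla\varphi\wedge\nabla g=0$. Applying \eqref{eq:parts} to $\min\{1,j|\varphi|\}$ and letting $j\to\infty$ gives
\begin{equation}\label{eq:flux}
\int_{\{\varphi\neq0\}}\nabla g=0.
\end{equation}
By \eqref{eq:barrier}, each of the seven functions $\hat\varphi$ thus vanishes almost everywhere on the set where $\xi$ lies in its protected set.

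In particular, $\hat\chi_1\hat\chi_2\hat\chi_3=0$ where $\xi\notin T$. Where $\xi\in T$, we have $\nabla\hat\chi_i=\nabla t_i\neq0$, and so $\hat\chi_i\neq0$ almost everywhere. Hence $\{\xi\in T\}$ agrees up to a null set with the bounded open set $\{\hat\chi_1\hat\chi_2\hat\chi_3\neq0\}$. On a component of this set, $\hat\chi_i=t_i+c_i$, and its boundary lies in the three lines $\{t_i+c_i=0\}$. Since the component is bounded, these lines are not concurrent. This means that $\hat\chi=1+\sum c_i\neq0$.

Let $X_i$ be the set where $\xi\in P_j$ for some $0<j<N$ with $j\equiv i\bmod2$, and let $O_i=\{\hat p^i\neq0\}$. Up to null sets we have shown that $\{\xi\in P_0\}\subset O_0$, that $O_0$ and $O_1$ agree on $X_0\cup X_1$, and that $O_1$ misses $\{\xi\in P_N\}$. Furthermore,
\[
\p_1\hat q^0=\mathbf 1_{\{\xi\in P_0\}}+\mathbf 1_{X_0}-\mathbf 1_{X_1},\qquad\p_1\hat q^1=\mathbf 1_{X_1}-\mathbf 1_{X_0}-\mathbf 1_{\{\xi\in P_N\}}.
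\]
By \eqref{eq:flux},
\[
0=\int_{O_0}\p_1\hat q^0+\int_{O_1}\p_1\hat q^1=|\{\xi\in P_0\}|.
\]
Now $\int(\det\nabla\hat\Theta'-1)=0$ shows that $\xi\notin(-1,1)^2$ almost everywhere. Then $\p_1\hat\zeta\leq0$, and so $\hat\zeta=0$. Hence $\xi\notin R_N$ almost everywhere, that is, $\nabla\hat v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Let
\[
K=K_{2\mu}\times K',\qquad K'=(K_{2s_*}\times\{0\})\cup(\{0\}\times K^\flat).
\]
Then $E_\epsilon(K)=E_\epsilon(K_{2\mu})+E_\epsilon(K')$ and $E_\epsilon(K')\leq E_\epsilon(K^\flat)$. Propositions \ref{prop:law} and \ref{prop:decoy} give (i). By Proposition \ref{prop:decoy}(ii), and since $0\notin K^\flat$, the solutions are exactly the maps $(u_1,u_2,0)$ with $u_1$ a solution for $K_{2\mu}$ and $u_2$ a solution for $K_{2s_*}$. The lower bound in (ii) follows from Theorem \ref{thm:end} and Proposition \ref{prop:law}, applied to $u_2$. The upper bound follows from Lemma \ref{lem:upper}. For the final assertion take $K=K_{2\mu}\times\{0\}\times K^\flat$.
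\end{proof}

\section{Frame-Indifferent Wells}\label{sec:frame}

We embed the planar construction as a small anti-plane shear. Let $n=57$ and $k=55$, write $z=(x,y)\in\R^2\times\R^k$, and fix $\gamma\in(2s,2\mu)$. We identify $A\in\R^{54\times2}$ with $(A,0)\in\R^{54\times n}$. For $B\in\R^{54\times n}$, let $\tilde B$ be the $n\times n$ matrix whose rows $3,\dots,56$ are those of $B$ and whose other rows vanish. For small $\delta>0$ set
\[
K=\bigcup\big\{SO(n)(I+\delta\tilde A+\delta\tilde B):\ A\in K_\gamma,\ B\in\{\pm2\delta^2\}^{54\times n}\big\}.
\]
By the polar decomposition these are frame-indifferent wells.

\begin{proof}[Proof of Theorem \ref{thm:frame}]
\emph{Step 1: The construction of a solution.}
Let $[f]=\iint|f(z)-f(z')|\,|z-z'|^{-n-2s}dz\,dz'$, so that $[f(\cdot/r)]=r^{n-2s}[f]$. A bounded, compactly supported function with $[f]<\infty$ belongs to $H^s$.

Divide $Q$ into $N^2$ copies $c_i+Q/N$. For $y\in(0,1)^k$ set
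\[
\varrho(y)=\min\{1/N,c\delta^2\dist(y,\p(0,1)^k)\},\qquad W_0(x,y)=\sum_i\varrho(y)\,v_\gamma\Big(\frac{x-c_i}{\varrho(y)}\Big).
\]
Extended by zero, $W_0$ is Lipschitz and vanishes outside $O=\bigcup_i\{x\in c_i+\varrho(y)Q\}$. In $O$ we have $\nabla_xW_0\in K_\gamma$ and, for small $c$, $|\nabla_yW_0|\leq\delta^2$. As $\varrho$ is piecewise affine, Lemma \ref{lem:upper} shows that $W_0$ is locally affine outside a closed set $\Sigma_0\supset\p O$ with $|\Sigma_0+B_t|\leq Ct^\gamma$ for $t\leq1$. Since $\gamma>2s$, we have $[\nabla W_0]<\infty$, and the sides of the Whitney cubes of $O\setminus\Sigma_0$ satisfy $\sum r^{n-2s}<\infty$.

In each of these cubes we add to each component of $W_0$ a rescaled function from Lemma \ref{lem:scalar}, multiplied by $\delta^2$. This gives a map $W_1$ which vanishes outside $O$, with $[\nabla W_1]<\infty$ and
\begin{equation}\label{eq:fat}
\nabla W_1\in K_\gamma+\{\pm2\delta^2\}^{54\times n}\quad\text{a.e. in }O.
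\end{equation}

It remains to fill $O'=\mathcal B\setminus\overline O$, where $\mathcal B=Q\times(0,1)^k$. In $O'$ the variable $y$ lies within distance $C/N$ of $\p(0,1)^k$, and each planar slice of $O'$ has perimeter at most $CN$. The points of $O'$ within distance $t$ of $\p O'$ therefore have measure at most $C\min\{t,1/N\}$, with $C$ independent of $N$. The ratios $r_i$ of a Whitney decomposition of $O'$ into copies of $\mathcal B$ satisfy
\[
\sum_ir_i^{n-2s}\leq C\int_{O'}\dist(z,\p O')^{-2s}dz\leq CN^{2s-1}\leq\tfrac12
\]
for large $N$. We insert a rescaled copy of $W_1$ into each cell and iterate. The limit satisfies \eqref{eq:fat} almost everywhere in $\mathcal B$, and the seminorm of its gradient is at most $2[\nabla W_1]$. A Whitney decomposition of $\Omega$, for which $\sum r^{n-2s}<\infty$, gives a map $W$ with the same properties on $\Omega$. Then $u=z+\delta(0,0,W,0)$ is the desired solution.

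\emph{Step 2: The initial seeds.}
Let $u$ be a competitor, with $u=z$ near infinity. In $\Omega$ choose a nearest point $R(I+\delta\tilde A+\delta\tilde B)$ of $K$ to $\nabla u$, and set $A=0$ outside. For $j\geq3$ we have $\int_\Omega(\p_ju_j-1)=0$ and $|\p_ju-Re_j|\leq C\delta^3+\dist(\nabla u,K)$. Hence
\[
\int_\Omega|R^Te_j-e_j|^2=2\int_\Omega(1-e_j\cdot Re_j)\leq C\delta^3+C\int_\Omega\dist(\nabla u,K).
\]
We may assume that the energy is at most $\delta^6$. Then $W=\delta^{-1}(u_j-z_j)_{j=3}^{56}$ satisfies $\|\nabla W-(A,0)\|_{L^2}^2\leq C\delta$. So for any fixed $\tau$, Proposition \ref{prop:many} applies if $\delta$ is small.

Put $\en=\delta^{-2}(\dist^2(\nabla u,K)+\epsilon^2|\nabla^2u|^2)\mathbf 1_\Omega$ and $\mathsf E=\delta^{-1}(\sqrt{\nabla u^T\nabla u}-I)$. As $G\mapsto\sqrt{G^TG}$ is Lipschitz, we have on $\R^n$
\begin{equation}\label{eq:strain}
|\mathsf E-\sym\tilde A|\leq C(\delta+\en^{1/2}),\qquad\dist(\nabla u,SO(n))\leq\delta(C+\en^{1/2}).
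\end{equation}

\emph{Step 3: Propagation.}
Let $\rho'=2^{-1/(2-2\mu)}<\rho$. Fix $\tau$ so small that, for exact states, the frame in Proposition \ref{prop:prop} has $\rho'\leq\rho r\leq\frac34$. We claim that there are $N,\eta_1,\delta_0>0$ such that the following holds for $\delta\leq\delta_0$. Suppose that $(F,y)$ is a $\tau$-seed of size $r$, and that the mean of $\en$ on $B_{Nr}(F(0),y)$ is at most $\eta_1$. Then there are two $\tau$-seeds $(F_\pm,y)$, with sizes in $[\rho'r,\frac34r]$, such that the $F_\pm(Q)$ are disjoint subsets of $F(Q)$.

If not, translation and scaling give counterexamples $u_j$ with $\delta_j\to0$, with $\en_j\to0$ in $L^1_{loc}(\R^n)$, with $y=0$, and with a fixed $F\in\{\pm I,\pm J\}$. We use the following version \cite[Theorem 1.1]{CDM} of the rigidity estimate of \cite{FJM}. If $\dist(\nabla u,SO(n))\leq f+g$ on a ball, then there is a constant rotation $R$ with $\nabla u=R+G_1+G_2$, where $\|G_1\|_{L^2}\leq C\|f\|_{L^2}$ and $\|G_2\|_{L^4}\leq C\|g\|_{L^4}$.

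By \eqref{eq:strain}, there are thus rotations $R_j$ such that, for $v_j=\delta_j^{-1}(R_j^Tu_j-z)$, the functions $|\nabla v_j|^2$ are bounded in $L^1$ and equi-integrable on every ball. Here we used that the rotations for two fixed balls differ by $O(\delta_j)$. Since $|\mathsf E_j-\sym\nabla v_j|\leq C\min\{\delta_j|\nabla v_j|^2,|\nabla v_j|\}$, we obtain
\[
\sym\nabla v_j-\sym\tilde A_j\to0\quad\text{in }L^2_{loc}.
\]
Pass to a subsequence with $\nabla v_j\rightharpoonup\nabla v$, $A_j\rightharpoonup\bar A$ and $\delta_{A_j}\overset{*}{\rightharpoonup}\theta$.

The fields $\nabla v_j-\sym\nabla v_j+\sym\tilde A_j$ take values in the space $\mathcal V$ of matrices whose two diagonal blocks are skew. Their curls tend to zero in $H^{-1}_{loc}$. By Tartar's theorem \cite{Ta}, every quadratic form which vanishes on the rank-one matrices of $\mathcal V$ is weakly continuous along such a sequence. If $a\otimes\nu\in\mathcal V$, then one of $a_x,\nu_x$ and one of $a_y,\nu_y$ vanishes. So the off-diagonal block of $\sym(a\otimes\nu)$ has rank at most one. The $2\times2$ minors of $A_j$ therefore converge to those of $\bar A$, and $\theta$ is admissible.

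The diagonal blocks of $\sym\nabla v$ vanish. Thus $v=(p(y)+S_1(y)x,\ w(x)+S_2(x)y)$ with skew matrices $S_1,S_2$, and $\bar A$ (with an extra zero row) is twice the off-diagonal block of $\sym\nabla v$. Up to sign, the curl of $\bar A$ in $x$ equals $2\nabla S_1$. This does not depend on $x$, and $\bar A$ is bounded on $\R^n$, so $\nabla S_1=0$. The curl in $y$ similarly gives $\nabla S_2=0$. Hence
\begin{equation}\label{eq:split}
\bar A(x,y)=\nabla w(x)+\nabla p(y)^T,
\end{equation}
and almost every slice $\theta_{(\cdot,y)}$ is an exact state.

In some such slice $F$ is a $\tau$-seed, and Proposition \ref{prop:prop} yields $0$-seeds $F_\pm$ in that slice. After pulling back by $F_\pm$, the first row of $\bar A$ takes all four values $(\pm1,\pm1)$ there. In any other slice this row differs by a constant, by \eqref{eq:split}, and still lies in $[-1,1]^2$. The constant is therefore zero. By Lemma \ref{lem:exact}(a), the $F_\pm$ are $0$-seeds in almost every slice. So $(F_\pm,0)$ are $\tau$-seeds for large $j$, a contradiction.

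\emph{Step 4: The lower bound.}
Enlarging $N$ and decreasing $\eta_1$, we may assume that the ball in Step 3 contains $F(Q)\times B_r(y)$. Call a seed expensive if the mean of $\en$ on this ball exceeds $\eta_1$. For small $\tau$, $\eta_1$ and $\delta$, every $\tau$-seed of size $r\leq\epsilon$ is expensive. Indeed, \eqref{eq:dens} gives $Y=F(\frac12D)\times B_{r/2}(y)\subset\Omega$, and $A$ takes two different values on fixed fractions of $Y$. Poincar\'e's inequality for $\mathsf E$ and \eqref{eq:strain} then give $cr^n\leq C\delta^2r^n+C\int_Y\en$.

Take a seed $(F_j,y)$ from Step 2, and apply Step 3 repeatedly until all seeds are expensive. Since $(\rho')^{2-2\mu}=\frac12$, the leaves satisfy $\sum r^{2-2\mu}\geq r_j^{2-2\mu}$. They also satisfy $r\geq\min\{r_j,\epsilon/2\}$, so that $\sum r^2\geq c\epsilon^{2\mu}r_j^2$. For each leaf $F$, the uncentred maximal function $\mathcal M\en$ exceeds $\eta_1$ on $F(Q)\times\{y\}$. We integrate over $y\in B_{r_j}(y_j)$ and sum over $j$ to obtain
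\[
c\epsilon^{2\mu}\leq|\{\mathcal M\en>\eta_1\}|\leq C\int\en.
\]
This proves (i).

\emph{Step 5: The proof of (ii).}
Add the wells $SO(n)(I\pm e_n\otimes e_1)$. Lemma \ref{lem:moll}, applied to
\[
v(z)=e_n\min\{\dist(z_1,\epsilon^{1/2}\mathbb Z),\dist(z,\R^n\setminus\Omega)\},
\]
bounds the new energy by $C\epsilon^{1/2}$.

A solution for the enlarged set has $\nabla u=RG$, where $R\in SO(n)$, $\det G>0$, $G^Te_1=e_1$ and $G^Te_n=e_n+be_1$. Here $b=0$ on the old wells and $b=\pm1$ on the new ones. For each $j$, the boundary condition gives
\[
0=\int_\Omega\big(\det\nabla u-e_j\cdot\cof(\nabla u)e_j\big)=\int_\Omega\det G\,\big(1-e_j\cdot RG^{-T}e_j\big).
\]
The case $j=1$ yields $Re_1=e_1$, and then the case $j=n$ yields $Re_n=e_n$. So $\nabla(u_n-z_n)=be_1$. As $u_n-z_n$ has compact support and does not depend on $z_2$, it vanishes. Thus $b=0$ almost everywhere.
\end{proof}

\section{Discussion and Summary}\label{sec:disc}

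For finite sets of wells, Theorems \ref{thm:end} and \ref{thm:pairs} determine all pairs of a scaling exponent $\mu\in(0,\frac12)$ and a positive regularity threshold $s_*$. They are exactly the pairs with $s_*\leq\mu$. A lower scaling bound is thus an optimal obstruction to regularity, while an upper bound alone guarantees neither regularity nor existence. By Proposition \ref{prop:decoy}, solutions may be absent even when the energy is linear in $\epsilon$ up to logarithms.

The examples need many components, and we have not tried to minimise their number. In the frame-indifferent setting we reach every $s<\mu$, but we do not obtain a two-sided scaling law. Moreover, the wells of Theorem \ref{thm:frame} are not required to be related by a point group. Our examples therefore do not determine the threshold of any particular martensitic transformation in three dimensions.

\section{Appendix}

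The first lemma provides the gain in accuracy in Proposition \ref{prop:prop}.

\begin{lem}\label{lem:three}
Let $t_3=-t_1-t_2$ and $X=\{(t_1,t_2):\max_i|t_i|<1\}$. Let $s_i:(-1,1)\to[-1,1]$ satisfy $\|s_i-\sgn\|_{L^1}\leq\delta$, with $\delta$ sufficiently small, and let
\[
I=\int_X\Big(1+\sum_is_i(t_i)s_{i+1}(t_{i+1})\Big)dt_1dt_2.
\]
Then $I\geq0$, and there are $|a_i|\leq\delta$ with $|a_1+a_2+a_3|+\sum_i\|s_i-\sgn(\cdot-a_i)\|_{L^1}\leq CI^{1/2}$.
\end{lem}

\begin{proof}
Let $a_i=-\frac12\int s_i$ and $d_i=s_i-\sgn(\cdot-a_i)$. Then $\int d_i=0$, $\|d_i\|_{L^1}\leq2\delta$ and $d_i(t)(t-a_i)\leq0$. Put $m_i=\int|d_i(t)||t-a_i|\,dt$. We expand $I$ in the $d_i$.

The term of order zero is four times the area of the triangle on which the signs of the $t_i-a_i$ agree. It equals $2(a_1+a_2+a_3)^2$.

The term linear in $d_1$ is $\int d_1k$, where
\[
k(t)=\int_{\{t_2:(t,t_2)\in X\}}\big(\sgn(t_2-a_2)+\sgn(-t-t_2-a_3)\big)dt_2.
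\]
The function $k(t)+2(t+a_2+a_3)$ vanishes for $|t|\leq\frac12$ and is $O(\delta)$ elsewhere. As $\int d_1=0$, this term is at least $(2-C\delta)m_1$.

Finally, $d_1(t_1)d_2(t_2)$ has integral zero over $(-1,1)^2$, and $\max\{|t_1|,|t_2|\}\geq\frac12$ on $(-1,1)^2\setminus X$. So $|\int_Xd_1d_2|\leq C\delta(m_1+m_2)$.

The other terms are symmetric. For small $\delta$ we conclude that $I\geq2(\sum a_i)^2+\sum m_i$. Since $|d_i|\leq2$, we also have $\|d_i\|_{L^1}\leq Cm_i^{1/2}$.
\end{proof}

The second lemma is the classical pyramid construction for scalar inclusions (see \cite{Ce,DaM}), arranged along a Whitney decomposition.

\begin{lem}\label{lem:scalar}
Let $0<s<\frac12$ and $p\in[-1,1]^n$. There is a Lipschitz function $\psi$, vanishing outside $(0,1)^n$, such that $p+\nabla\psi\in\{\pm2\}^n$ almost everywhere in $(0,1)^n$ and $[\nabla\psi]\leq C(n,s)$.
\end{lem}

\begin{proof}
Let $\pi(z)=2|z|_1-p\cdot z$, so that $|z|_1\leq\pi(z)\leq3|z|_1$. Let $\varrho$ be the $\ell^1$ distance to the complement of the cube. Take a Whitney decomposition with centres $z_i$, so fine that $|z-z_i|_1<\varrho(z_i)/6$ on the $i$-th cell, and set
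\[
\psi(z)=\min\big\{0,\inf_i\big(\pi(z-z_i)-\varrho(z_i)/2\big)\big\}.
\]
The $i$-th term is negative on the $i$-th cell, and it is non-negative where $|z-z_i|_1\geq\varrho(z_i)/2$. Thus $\psi<0$ exactly in the cube, and only boundedly many terms are active on each cell. In particular, $\nabla\psi$ takes the required values. The $t$-neighbourhood of its discontinuities has measure at most $Ct\log(2/t)$ for $t\leq1$. Hence $\|\nabla\psi(\cdot+h)-\nabla\psi\|_{L^1}\leq C|h|\log(2/|h|)$ for $|h|\leq1$, which bounds $[\nabla\psi]$.
\end{proof}

\end{document}
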